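\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\scriptM}{\mathcal{M}}

\begin{document}

\title[Finner-like inequalities via entropy]{Finner-like inequalities in the Heisenberg group via the chain rule for entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Huang's characterization of the exponents for which Finner-like inequalities hold in the Heisenberg group. The proof also bounds the constant by $2\pi$ in every dimension.
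\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Finner's inequality \cite{Finner} bounds the multilinear form
\begin{equation}\label{E:form}
    \scriptM(f_1,\dots,f_M)\coloneqq\int_\Sigma\prod_{j=1}^Mf_j(\pi_j(z))\,dz
\end{equation}
by a product of Lebesgue norms when $\Sigma$ is a Euclidean space and each $\pi_j$ forgets some of the coordinates. Huang \cite{Huang} recently found all the exponents for which such a bound holds when $\Sigma$ is the Heisenberg group and the $\pi_j$ are the corresponding vertical projections. These maps are nonlinear, and their fibers may have different dimensions and may overlap. In this article we show that Huang's theorem follows from the chain rule for entropy and one inequality about points and lines in the plane, which we also prove.

We identify the \textit{Heisenberg group} $\HH^n$ with $\R^n\times\R^n\times\R$, equipped with Lebesgue measure and the product
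\[
    (x,y,t)\bullet(x',y',t')=(x+x',y+y',t+t'+\tfrac12(x\cdot y'-y\cdot x')).
\]
A \textit{coordinate subspace} of $\R^n$ is the span of a subset of the standard basis $e_1,\dots,e_n$. Fix integers $1\leq m<M$ and coordinate subspaces $V_1,\dots,V_M$ of $\R^n$. Put $K_j=V_j^\perp$, and write $x_V$ for the orthogonal projection of $x$ onto $V$. From now on, $\scriptM$ is the form \eqref{E:form} with $\Sigma=\HH^n$ and the \textit{vertical projections}
\begin{equation}\label{E:vp}
    \pi_j(x,y,t)\coloneqq
    \begin{cases}
        (x_{V_j},y,t+\frac12x_{K_j}\cdot y_{K_j}), & 1\leq j\leq m,\\
        (x,y_{V_j},t-\frac12x_{K_j}\cdot y_{K_j}), & m<j\leq M.
    \end{cases}
\end{equation}
The following is \cite[Theorem 1.1]{Huang}, supplemented by an explicit constant.

\begin{theorem}\label{T:main}
Let $p_1,\dots,p_M\in(0,\infty]$. There is a finite constant $C$ such that
\begin{equation}\label{E:strong}
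    |\scriptM(f_1,\dots,f_M)|\leq C\prod_{j=1}^M\|f_j\|_{p_j}
\end{equation}
for all continuous, compactly supported $f_1,\dots,f_M$ if and only if every $p_j$ lies in $[1,\infty]$ and, for every coordinate subspace $V$ of $\R^n$,
\begin{gather}
\tag{$A$}\label{A} n+1=\sum_{j=1}^m\frac{\dim V_j+1}{p_j}+\sum_{j=m+1}^M\frac{n+1}{p_j},\\
\tag{$B$}\label{B} \dim V+1\leq\sum_{j=1}^m\frac{\dim(V_j\cap V)+1}{p_j}+\sum_{j=m+1}^M\frac{\dim V+1}{p_j},\\
\tag{$C$}\label{C} \sum_{j=1}^m\frac{\dim(K_j\cap V)}{p_j}=\sum_{j=m+1}^M\frac{\dim(K_j\cap V)}{p_j}.
\end{gather}
In that case, one may take $C=(2\pi)^\sigma$, where $\sigma\coloneqq\sum_{j=1}^Mp_j^{-1}-1$.
\end{theorem}

\begin{remark}
The conditions force $0\leq\sigma<1$ (Lemma \ref{L:weights}), so $C=2\pi$ always works. We do not claim that $(2\pi)^\sigma$ is optimal. When $M=2$ and $V_1=V_2=\{0\}$, inequality \eqref{E:strong} is the endpoint bound for the Radon transform on $\R^{n+1}$ \cite{OS}. That bound is reproved here and is not used as an input.
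\end{remark}

\section{Prior results and innovation}\label{S:prior}

\subsection{A historical overview}
For linear $\pi_j$, the exponents for which \eqref{E:form} is bounded are described by the Brascamp--Lieb theory \cite{BCCT}. For nonlinear maps with one-dimensional fibers, they are known up to endpoints \cite{TW,Stovall}. F\"assler and Pinamonti \cite{FP} proved the Loomis--Whitney inequality in $\HH^n$ by induction from $\HH^1$, where it is the $L^{3/2}\to L^3$ bound for the planar Radon transform.

Huang and Stovall \cite{HS} allowed fibers of any dimension. They gave necessary conditions and, by induction on critical subspaces, sufficient conditions, which agree in some cases. Huang \cite{Huang} then settled the case of coordinate subspaces. That proof combines the same induction with an inflation map, a generalized Finner inequality, approximation of quasiextremals by paraballs, and three rounds of dyadic summation in the manner of Christ \cite{Christ}. It also describes the quasiextremals, which our argument does not do.

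The works closest to ours in method are those of Zhang \cite{Zhang} and Mao and Zhang \cite{MZ}, on Loomis--Whitney inequalities in corank-$1$ Carnot groups and Reiter--Heisenberg groups. They pass to entropy by the duality of Carlen and Cordero-Erausquin \cite{CC}, and apply the $\HH^1$ inequality to conditional distributions. We follow this plan. We also share with them the use of bounded, compactly supported densities, and with \cite{MZ} the use of volume-preserving shears. The projections in both papers have one-dimensional fibers.

\subsection{Innovation of the paper}
In \cite{Zhang,MZ}, the passage from $\HH^n$ to $\HH^1$ conditions on all the horizontal coordinates other than $x_i,y_i$. We condition on only half of them,
\[
    x_1,\dots,x_{i-1}\qquad\text{and}\qquad y_{i+1},\dots,y_n,
\]
and integrate out the other half. After a shear in $t$, what remains is still a copy of $\HH^1$. This choice matches the chain rule, provided that the $x$-coordinates are revealed in increasing order and the $y$-coordinates in decreasing order. It yields $n$ inequalities that involve neither the $V_j$ nor the $p_j$ (Proposition \ref{P:key}). Every case of \eqref{E:strong} follows from a nonnegative linear combination of them. No induction, interpolation, or restricted weak-type estimate is needed.

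The individual devices are known. Expanding all projections along one fixed order of the coordinates is the usual proof of Shearer's inequality \cite{CGFS,MT}. Conditioning on the past of one sequence and the future of another is familiar from Csisz\'ar's sum identity \cite{CK} and from direct sum theorems in communication complexity \cite{BR}. Our proof in $\HH^1$ is an entropy version of the classical change of variables between two points and the line through them (see \cite{Drury}). It ends with the logarithmic Hardy--Littlewood--Sobolev inequality \cite{Beckner,CL}, for which we reproduce the argument of Calvez and Carrillo \cite{CalCar}. Necessity is proved by testing on boxes, as in \cite{HS}.

\subsection*{Outline}
Section \ref{S:overview} rewrites the conditions on the exponents and states the base case in $\HH^1$. Section \ref{S:reduce} deduces sufficiency from the base case, which is proved in Section \ref{S:base}. Section \ref{S:nec} proves necessity.

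\subsection*{Notations}
For $x\in\R^n$, we write $x_{<i}=(x_1,\dots,x_{i-1})$, and similarly $x_{\leq i},x_{>i},x_{\geq i}$. Without a subscript, $\pi$ is the number. Constants implicit in $\lesssim$ may depend on $n$, the $V_j$, and the $p_j$.

If a random vector $\xi$ has density $\rho_\xi$ and $\log\rho_\xi(\xi)$ is integrable, its \textit{entropy} is $h(\xi)\coloneqq-\E\log\rho_\xi(\xi)$. The empty vector has entropy $0$. We call $\xi$ \textit{tame} if $\rho_\xi$ is bounded and compactly supported, in which case $h(\xi)$ is finite. For tame $(\xi,\eta)$, we put $h(\xi\mid\eta)\coloneqq h(\xi,\eta)-h(\eta)$. The \textit{chain rule}
\[
    h(\xi_1,\dots,\xi_k\mid\eta)=\sum_{l=1}^kh(\xi_l\mid\xi_1,\dots,\xi_{l-1},\eta)
\]
is then a telescoping sum. We use four standard facts (see \cite[Chapter 8]{CT}).
\begin{enumerate}
    \item[(E1)] Subvectors of a tame vector are tame. Volume-preserving homeomorphisms preserve tameness and entropy.
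    \item[(E2)] If $(\xi,\eta)$ is tame, then the law of $\xi$ given $\eta$ is almost surely tame, and the mean of its entropy is $h(\xi\mid\eta)$.
    \item[(E3)] If $(\xi,\eta)$ and $(\xi,\eta')$ are tame and $\eta'$ is a function of $\eta$, then $h(\xi\mid\eta)\leq h(\xi\mid\eta')$.
    \item[(E4)] If $h(\xi)$ is defined, $g\geq0$, and $0<\int g<\infty$, then $h(\xi)+\E\log g(\xi)\leq\log\int g$.
\end{enumerate}
The first two follow from Fubini's theorem and a change of variables. The last two are Jensen's inequality for the logarithm, applied to $\rho_{\xi|\eta'}(\xi|\eta')/\rho_{\xi|\eta}(\xi|\eta)$ and to $g(\xi)/\rho_\xi(\xi)$, whose means are at most $1$ and $\int g$, respectively.

\section{Proof overview}\label{S:overview}

As in \cite{Huang}, we replace \eqref{E:vp} by
\begin{equation}\label{E:pi_j}
    \pi_j(x,y,t)\coloneqq
    \begin{cases}
        (x_{V_j},y,t+\frac12x\cdot y), & 1\leq j\leq m,\\
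        (x,y_{V_j},t-\frac12x\cdot y), & m<j\leq M.
    \end{cases}
\end{equation}
The last coordinate has changed by $\pm\frac12x_{V_j}\cdot y_{V_j}$, a function of the other coordinates of $\pi_j$. This is a volume-preserving shear of the target, so \eqref{E:strong} and its constant are unaffected.

For a tame random point $Z=(X,Y,T)$ of $\HH^n$, we set
\begin{equation}\label{E:PQ}
    P\coloneqq(X,T-\tfrac12X\cdot Y),\qquad Q\coloneqq(Y,T+\tfrac12X\cdot Y).
\end{equation}
By (E1), $h(Z)=h(X,Q)=h(Y,P)$. When $n=1$, one may think of $P$ as a random point of the plane and of $Q$ as a random line through it. The base case is the following.

\begin{theorem}\label{T:base}
If $n=1$ and $Z$ is tame, then
\[
    2h(X\mid Q)+2h(Y\mid P)\leq h(Z)+\log2\pi.
\]
\end{theorem}

Apart from $\sigma$, the exponents enter only through the weights of \cite[Definition 3.2]{Huang}.

\begin{definition}\label{D:weights}
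For $1\leq i\leq n$, the \textit{weights} of $x_i$ and $y_i$ are, respectively,
\[
    w_i\coloneqq\sum_{j\leq m:\ e_i\in K_j}\frac1{p_j},\qquad w_i^*\coloneqq\sum_{j>m:\ e_i\in K_j}\frac1{p_j}.
\]
\end{definition}

\begin{lemma}\label{L:weights}
For $p_j\in(0,\infty]$, conditions \eqref{A}, \eqref{B}, and \eqref{C} together are equivalent to
\begin{equation}\tag{$W$}\label{W}
    w_i=w_i^*\geq\sigma\quad(1\leq i\leq n),\qquad\sum_{i=1}^n(w_i-\sigma)=\sigma.
\end{equation}
They imply that $p_j\geq1$ for all $j$, and that $0\leq\sigma\leq n/(n+2)$.
\end{lemma}

\begin{proof}
Let $V$ be spanned by $\{e_i:i\in I\}$. Then \eqref{C} reads $\sum_{i\in I}w_i=\sum_{i\in I}w_i^*$, which holds for all $I$ exactly when $w_i=w_i^*$ for all $i$. Since $\dim(V_j\cap V)=\#I-\dim(K_j\cap V)$, the right side of \eqref{B} is $(\#I+1)(1+\sigma)-\sum_{i\in I}w_i$. Thus \eqref{B} reads
\[
    \sum_{i\in I}(w_i-\sigma)\leq\sigma,
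\]
and \eqref{A} says that equality holds for $I=\{1,\dots,n\}$. Given \eqref{A}, condition \eqref{B} therefore says that $\sum_{i\notin I}(w_i-\sigma)\geq0$ for all $I$, that is, $w_i\geq\sigma$ for all $i$.

Next, \eqref{A} gives $\sum_{j>m}p_j^{-1}\leq1$. Since \eqref{W} is symmetric in the two families of maps, we also have $\sum_{j\leq m}p_j^{-1}\leq1$. Finally, \eqref{W} gives $\sigma\geq0$ and $2(n+1)\sigma=\sum_i(w_i+w_i^*)\leq n(1+\sigma)$.
\end{proof}

In Section \ref{S:reduce} we attach to $Z$ real numbers $d_1,\dots,d_n$, with sum $D$, such that
\[
    \sum_{j=1}^M\frac{h(Z)-h(\pi_j(Z))}{p_j}\leq\sum_{i=1}^nw_id_i
    \qquad\text{and}\qquad
    d_i+D\leq h(Z)+\log2\pi\quad(1\leq i\leq n).
\]
Condition \eqref{W} makes $\sum_iw_id_i$ a nonnegative combination of the $d_i+D$, with coefficients adding up to $\sigma$. The resulting entropy inequality implies \eqref{E:strong}.

\begin{exmp}
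Unequal weights are a main source of difficulty in \cite{Huang}. In \cite[Example 3.5]{Huang}, one has $n=4$, $\sigma=\frac9{31}$, and $(w_1,\dots,w_4)=\frac1{31}(15,10,10,10)$. For us, this case amounts to the identity
\[
    15d_1+10d_2+10d_3+10d_4=6(d_1+D)+(d_2+D)+(d_3+D)+(d_4+D).
\]
\end{exmp}

\section{Reduction to the base case}\label{S:reduce}

Let $Z=(X,Y,T)$ be a tame random point of $\HH^n$, with $P,Q$ as in \eqref{E:PQ}. Up to the order of its entries, every random vector whose entropy appears in this section is a subvector of $(X,Y,T+\psi(X,Y))$ for some polynomial $\psi$. All of them are therefore tame by (E1). Define
\[
    a_i\coloneqq h(X_i\mid X_{<i},Q),\qquad b_i\coloneqq h(Y_i\mid Y_{>i},P),\qquad d_i\coloneqq a_i+b_i,\qquad D\coloneqq\sum_{i=1}^nd_i.
\]

\begin{lemma}\label{L:shearer}
We have
\[
    h(Z)-h(\pi_j(Z))\leq
    \begin{cases}
        \sum_{i:e_i\in K_j}a_i, & 1\leq j\leq m,\\
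        \sum_{i:e_i\in K_j}b_i, & m<j\leq M.
    \end{cases}
\]
\end{lemma}

\begin{proof}
For $j\leq m$, we have $\pi_j(Z)=(X_{V_j},Q)$, so the left side is $h(X_{K_j}\mid X_{V_j},Q)$. Expand it by the chain rule, in increasing order of the coordinates. In the term for $X_i$, the conditioning includes $X_{<i}$ and $Q$, so this term is at most $a_i$ by (E3). For $j>m$, expand $h(Y_{K_j}\mid Y_{V_j},P)$ in decreasing order.
\end{proof}

\begin{proposition}\label{P:key}
For each $1\leq i\leq n$, we have $d_i+D\leq h(Z)+\log2\pi$.
\end{proposition}

\begin{proof}
Put
\[
    G\coloneqq(X_{<i},Y_{>i}),\qquad\widetilde T\coloneqq T-\tfrac12X_{<i}\cdot Y_{<i}+\tfrac12X_{>i}\cdot Y_{>i},\qquad\widetilde Z\coloneqq(X_i,Y_i,\widetilde T).
\]
The vectors that \eqref{E:PQ} associates with the random point $\widetilde Z$ of $\HH^1$ are
\[
    \widetilde P=(X_i,\ T-\tfrac12X\cdot Y+X_{>i}\cdot Y_{>i}),\qquad
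    \widetilde Q=(Y_i,\ T+\tfrac12X\cdot Y-X_{<i}\cdot Y_{<i}).
\]
Since $P$ includes $X$ and $Q$ includes $Y$, we see that
\begin{equation}\label{E:function}
    (G,\widetilde P)\text{ is a function of }(Y_{>i},P),\qquad(G,\widetilde Q)\text{ is a function of }(X_{<i},Q).
\end{equation}
Use \eqref{E:function} and (E3), then apply Theorem \ref{T:base} to the law of $\widetilde Z$ given $G$ and average by (E2). This gives
\begin{equation}\label{E:planar}
    2d_i\leq2h(X_i\mid G,\widetilde Q)+2h(Y_i\mid G,\widetilde P)\leq h(\widetilde Z\mid G)+\log2\pi.
\end{equation}

On the other hand, $h(Z)=h(X,Y,\widetilde T)$ by (E1), so the chain rule gives
\[
    h(Z)-h(\widetilde Z\mid G)=h(Y_{>i})+h(X_{<i}\mid Y_{>i})+h(Y_{<i}\mid G,\widetilde Z)+h(X_{>i}\mid G,\widetilde Z,Y_{<i}).
\]
Now $\widetilde Z$ is determined by $(Y_i,\widetilde P)$, and also by $(X_i,\widetilde Q)$. By \eqref{E:function}, $(G,\widetilde Z)$ is therefore a function of $(Y_{\geq i},P)$, and also a function of $(X_{\leq i},Q)$. Hence (E3) and the chain rule bound the four terms from below:
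\begin{alignat*}{2}
    h(Y_{>i})&\geq h(Y_{>i}\mid P)&&=\textstyle\sum_{l>i}b_l,\\
    h(X_{<i}\mid Y_{>i})&\geq h(X_{<i}\mid Q)&&=\textstyle\sum_{l<i}a_l,\\
    h(Y_{<i}\mid G,\widetilde Z)&\geq h(Y_{<i}\mid Y_{\geq i},P)&&=\textstyle\sum_{l<i}b_l,\\
    h(X_{>i}\mid G,\widetilde Z,Y_{<i})&\geq h(X_{>i}\mid X_{\leq i},Q)&&=\textstyle\sum_{l>i}a_l.
\end{alignat*}
Thus $D-d_i\leq h(Z)-h(\widetilde Z\mid G)$. Adding \eqref{E:planar} finishes the proof.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{T:main}]
By Lemma \ref{L:weights}, condition \eqref{W} holds. For any tame $Z$, Lemma \ref{L:shearer}, \eqref{W}, and Proposition \ref{P:key} give
\[
    \sum_{j=1}^M\frac{h(Z)-h(\pi_j(Z))}{p_j}\leq\sum_{i=1}^nw_id_i=\sum_{i=1}^n(w_i-\sigma)(d_i+D)\leq\sigma\bigl(h(Z)+\log2\pi\bigr).
\]
Since $\sum_jp_j^{-1}=1+\sigma$, this says that
\begin{equation}\label{E:entropy}
    h(Z)\leq\sum_{j=1}^M\frac{h(\pi_j(Z))}{p_j}+\sigma\log2\pi.
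\end{equation}

To deduce \eqref{E:strong}, we may assume that $f_j\geq0$ and $\scriptM\coloneqq\scriptM(f_1,\dots,f_M)>0$. The function $\prod_jf_j\circ\pi_j$ is bounded. It has compact support, because $\pi_1$ and $\pi_M$ together determine $(x,y,t)$ polynomially. Let $Z$ have the density $\scriptM^{-1}\prod_jf_j\circ\pi_j$. Then $Z$ is tame, and
\[
    \log\scriptM=h(Z)+\sum_{j=1}^M\E\log f_j(\pi_j(Z)).
\]
Each expectation is finite, since the $f_j$ are bounded and $h(Z)$ is finite. Applying (E4) with $g=f_j^{p_j}$ gives
\[
    \frac{h(\pi_j(Z))}{p_j}+\E\log f_j(\pi_j(Z))\leq\log\|f_j\|_{p_j},
\]
which also holds trivially if $p_j=\infty$. Combining the last two displays with \eqref{E:entropy}, we obtain $\log\scriptM\leq\sigma\log2\pi+\sum_j\log\|f_j\|_{p_j}$.
\end{proof}

\section{The base case}\label{S:base}

We first prove the logarithmic Hardy--Littlewood--Sobolev inequality on the line, by the transport argument of \cite[Section 2.2]{CalCar}.

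\begin{lemma}[\cite{Beckner,CL}]\label{L:HLS}
If $X$ is a tame real random variable and $X'$ is an independent copy of it, then $h(X)\leq\E\log|X-X'|+\log2\pi$.
\end{lemma}

\begin{proof}
Let $\xi_0,\xi_1$ be independent, with the Cauchy density $\gamma(s)=\frac1{\pi(1+s^2)}$. Its characteristic function is $e^{-|\lambda|}$, so $\xi_\theta\coloneqq(1-\theta)\xi_0+\theta\xi_1$ has density $\gamma$ for every $\theta\in[0,1]$.

Let $F,\Gamma$ be the distribution functions of $X,\xi_0$, and put $\phi(s)\coloneqq\min\{x:F(x)\geq\Gamma(s)\}$. Then $\phi$ is increasing, $F\circ\phi=\Gamma$, and $\phi(\xi_0)$ has the law of $X$. Almost surely, $\phi$ is differentiable at $\xi_0$ and $F$ is differentiable at $\phi(\xi_0)$ with derivative $\rho_X(\phi(\xi_0))$. Thus $\rho_X(\phi(\xi_0))\phi'(\xi_0)=\gamma(\xi_0)$. It follows that $\log\phi'(\xi_0)$ is integrable, with mean $h(X)-h(\xi_0)$.

The increment of an increasing function is at least the integral of its derivative. Together with Jensen's inequality, this gives
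\[
    \log\frac{\phi(\xi_1)-\phi(\xi_0)}{\xi_1-\xi_0}\geq\log\int_0^1\phi'(\xi_\theta)\,d\theta\geq\int_0^1\log\phi'(\xi_\theta)\,d\theta.
\]
Taking expectations, we obtain
\[
    \E\log|X-X'|-\E\log|\xi_1-\xi_0|\geq h(X)-h(\xi_0).
\]
The substitution $s=\tan\alpha$ gives $h(\xi_0)=\log4\pi$. Also $\E\log|\xi_1-\xi_0|=\log2$, because $\frac12(\xi_1-\xi_0)$ and its reciprocal both have density $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:base}]
Write $Q=(Y,U)$, so that $P=(X,U-XY)$. Let $X'$ be a conditionally independent copy of $X$ given $Q$. Then $P'\coloneqq(X',U-X'Y)$ is a second point on the line $Q$, with the same law as $P$. Applying Lemma \ref{L:HLS} conditionally on $Q$ and averaging by (E2) gives
\begin{equation}\label{E:far}
    h(X\mid Q)\leq\E\log|X-X'|+\log2\pi.
\end{equation}
In particular, $\log|X-X'|$, which is bounded above, is integrable.

The vector $(X,X',Q)$ has density $\rho_{(X,Q)}(x,q)\rho_{(X,Q)}(x',q)/\rho_Q(q)$. Its entropy is therefore $2h(X,Q)-h(Q)=h(Z)+h(X\mid Q)$. For fixed $x\neq x'$, the linear map $(y,u)\mapsto(u-xy,u-x'y)$ has determinant $x'-x$, so
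\[
    g(x,x',y,u)\coloneqq\rho_P(x,u-xy)\,\rho_P(x',u-x'y)\,|x-x'|
\]
has integral $1$. Applying (E4) to $(X,X',Q)$ and $g$ gives
\begin{equation}\label{E:two points}
    h(Z)+h(X\mid Q)-2h(P)+\E\log|X-X'|\leq0.
\end{equation}
Add \eqref{E:far} and \eqref{E:two points}, and substitute $h(P)=h(Z)-h(Y\mid P)$.
\end{proof}

\section{Necessity}\label{S:nec}

\begin{proof}[Proof of necessity in Theorem \ref{T:main}]
Assume \eqref{E:strong}. By Lemma \ref{L:weights}, it is enough to prove \eqref{W}. Let $r_i,s_i,\tau>0$ satisfy $r_is_i\leq\tau$ for all $i$, and let
\[
    \Omega\coloneqq\{(x,y,t):|t|\leq\tau,\text{ and }|x_i|\leq r_i,\ |y_i|\leq s_i\text{ for all }i\}.
\]
On $\Omega$ we have $|t\pm\frac12x\cdot y|\leq(1+\frac n2)\tau$. Hence $\pi_j(\Omega)$ lies in a box of measure $\lesssim|\Omega|\prod_{i:e_i\in K_j}r_i^{-1}$ if $j\leq m$, and of measure $\lesssim|\Omega|\prod_{i:e_i\in K_j}s_i^{-1}$ if $j>m$. Choose a continuous $f_j$ with values in $[0,1]$ that equals $1$ on this box and vanishes outside its double. Then \eqref{E:strong} gives $|\Omega|\lesssim|\Omega|^{1+\sigma}\prod_ir_i^{-w_i}s_i^{-w_i^*}$. Since $|\Omega|=2^{2n+1}\tau\prod_ir_is_i$, we obtain
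\[
    \prod_{i=1}^nr_i^{w_i-\sigma}s_i^{w_i^*-\sigma}\lesssim\tau^\sigma.
\]
We make three choices, each time setting the unmentioned parameters equal to $1$.
\begin{enumerate}
    \item Taking $r_i=\lambda$ and $s_i=\lambda^{-1}$, with $\lambda\to0$ and $\lambda\to\infty$, gives $w_i=w_i^*$.
    \item Taking $r_i=\lambda\to0$ gives $w_i\geq\sigma$.
    \item Taking $r_1=\dots=r_n=\tau=\lambda$, with $\lambda\to0$ and $\lambda\to\infty$, gives $\sum_i(w_i-\sigma)=\sigma$.
\end{enumerate}
This is \eqref{W}.
\end{proof}

\end{document}
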